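\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title[Degenerate Nonlinear Damping]{Regularity and Finite Dimensionality of Attractors for Wave Equations with Degenerate Nonlinear Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damped wave equation
\[
u_{tt}+g(u_t)-\Delta u+f(u)=h
\]
on a bounded domain $\Omega\subset\R^3$, with Dirichlet boundary conditions, a source $f$ of at most cubic growth, and a damping that behaves like $|s|^{\alpha}s$, $\alpha>0$. Since $g'(0)=0$, the damping is absent from the linearization at every equilibrium. A global attractor is known to exist, but the available results on its regularity and dimension require $g'(0)>0$. We prove that the attractor is bounded in $H^2\times H^1$ for $0<\alpha\le1$, and also for $1<\alpha\le2$ when $f$ is smooth. Nothing is assumed about the equilibria. In the generic case of hyperbolic equilibria, we prove that the attractor has finite Hausdorff dimension for $\alpha<3$ and finite fractal dimension for $\alpha\le1$, a range that includes quadratic drag. The method combines differentiation in time with new dissipation integrals, and makes no use of exponential decay.
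\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\R^3$ is a bounded domain whose boundary $\Gamma$ is of class $C^2$, and $h\in L^2(\Omega)$. Our subject is the damped wave equation
\begin{equation}\label{pde}
u_{tt}+g(u_t)-\Delta u+f(u)=h
\end{equation}
in $(0,\infty)\times\Omega$, together with the boundary and initial conditions
\begin{equation}\label{bc}
u=0\ \text{ on }(0,\infty)\times\Gamma,\qquad u(0)=u_0,\quad u_t(0)=u_1\ \text{ in }\Omega.
\end{equation}

The source $f\in C^2(\R)$ is required to satisfy, for some $\ell,\vartheta\ge0$,
\begin{equation}\label{f}
|f''(s)|\le\ell(1+|s|),\qquad f'(s)\ge-\vartheta,\qquad \liminf_{|s|\to\infty}\frac{f(s)}{s}>-\lambda_1,
\end{equation}
where $\lambda_1\le\lambda_2\le\cdots$ are the Dirichlet eigenvalues of $-\Delta$. The damping $g\in C^1(\R)$ satisfies $g(0)=0$ and, for some $c_0,c_1>0$ and $\alpha\in(0,3)$,
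\begin{equation}\label{g}
c_0|s|^{\alpha}\le g'(s)\le c_1|s|^{\alpha}.
\end{equation}
These hypotheses stand for the whole paper, and we write
\[
q:=\alpha+2.
\]
The model case is $f(s)=s^3-ks$ and $g(s)=|s|^\alpha s$. Then $\alpha=1$ is the quadratic drag of a fluid and $\alpha=2$ is cubic damping.

Well-posedness of \eqref{pde}--\eqref{bc} goes back to Lions and Strauss \cite{LS}. Compact global attractors for wave equations with nonlinear damping were constructed in \cite{Fe,Na,SYZ,SCD,CL}, and super-cubic sources are treated in \cite{LMHZ,LMZ}. For the existence of the attractor the condition $g'(0)>0$ is not needed. It is needed in the theorems on regularity and finite dimensionality; see \cite{LR,Pr,Kh} and the memoir of Chueshov and Lasiecka \cite{CL}. To our knowledge, both properties have remained open for $g(s)=|s|^\alpha s$, for every $\alpha>0$.

Two lines of work come closest. Lasiecka and Toundykov \cite{LT} bound the higher energy of solutions that start from regular data, under conditions linking the damping to the source. Tang, Yan, Xu and Zhong \cite{TYXZ} obtain finite dimensionality for a \emph{nonlocal} damping whose coefficient vanishes at a single point of the phase space; see \cite{LLN} for recent work on energy-dependent damping. The damping \eqref{g} is local, and it degenerates wherever $u_t$ vanishes. The linearized flow at a stable equilibrium is then conservative. Hence it has no splitting into an exponentially decaying part and a compact part, and such splittings are the basis of the usual proofs.

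We start from the method that Gal and Shomberg \cite{GS}, following Pata and Zelik \cite{PZ}, applied to wave equations with dynamic boundary conditions. One differentiates the equation in time, controls the critical term by a dissipation integral, and recovers spatial regularity from elliptic theory. For \eqref{pde}, the first step formally gives
\begin{equation}\label{formal}
\ddt\Big\{\|u_{tt}\|^2+\|\nabla u_t\|^2+\int_\Omega f'(u)u_t^2\dd x\Big\}+2\int_\Omega g'(u_t)u_{tt}^2\dd x=\int_\Omega f''(u)u_t^3\dd x.
\end{equation}
In \cite{GS,PZ} the damping term produces exponential decay, and a Gr\"onwall lemma ends the argument. Here there is no such decay. We show instead that the right-hand side is integrable over the whole time axis, and we integrate \eqref{formal} from $t=-\infty$. The usual dissipation integral controls $|u_t|^{\alpha+2}$, which matches the cubic term only for $\alpha=1$. For $\alpha<1$ it gives too little information on large velocities, and for $\alpha>1$ too little on small ones.

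The new results are the following.

\begin{itemize}
\item The attractor $\cA$ is bounded in $H^2(\Omega)\times H^1_0(\Omega)$ if $0<\alpha\le1$, and also if $1<\alpha\le2$ and $f\in C^\infty(\R)$ (Theorem \ref{t:reg}). The set of equilibria is arbitrary. Large velocities are handled by a truncated multiplier in the differentiated equation. Small velocities are handled by showing that a slow trajectory must have an almost critical energy, and that almost critical values occupy a set of small measure.

\item If the equilibria are hyperbolic, then a regularity theorem holds for all $\alpha<3$, and the Hausdorff dimension of $\cA$ is at most the largest Morse index (Theorems \ref{t:reg} and \ref{t:dim}).

\item If the equilibria are hyperbolic and $0<\alpha\le1$, then $\cA$ has finite fractal dimension (Theorem \ref{t:dim}). The point is that the parts of $\cA$ lying on passages near an equilibrium can be covered by polynomially many small sets, although the passages may be arbitrarily long.
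\end{itemize}

We do not decide whether the fractal dimension is finite when $\alpha>1$ or when some equilibrium is not hyperbolic. These questions are listed at the end of Section \ref{s:dim}.

Section \ref{s:stat} collects facts about the stationary problem. Section \ref{s:wave} recalls the existence theory, establishes the dissipation integrals, and proves the regularity theorem. The dimension of the attractor is studied in Section \ref{s:dim}. The Appendix states the quantitative Sard theorem that we use.

\section{The stationary problem}\label{s:stat}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the product of $L^2(\Omega)$. The same brackets denote duality pairings, and $|\cdot|_p$ is the norm of $L^p(\Omega)$. The space $H^1_0(\Omega)$ is normed by $\|\nabla u\|$, and $\|\cdot\|_{-1}$ is the dual norm. Positive constants $c$ and $C$ may change from line to line.

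With $F(s)=\int_0^sf$, put
\begin{gather*}
J(u):=\frac12\|\nabla u\|^2+\int_\Omega F(u)\dd x-\langle h,u\rangle,\\
M(u):=-\Delta u+f(u)-h,\qquad L_u:=-\Delta+f'(u).
\end{gather*}
Let $a,b$ lie in a fixed ball of $H_0^1(\Omega)$, and set $d=\|\nabla(a-b)\|$. Taylor's formula, \eqref{f} and the embedding $H^1_0\subset L^6$ give
\begin{gather}
\|M(a)-M(b)\|_{-1}\le Cd,\qquad \|M(a)-M(b)-L_b(a-b)\|_{-1}\le Cd^2,\label{taylorM}\\
\big|J(a)-J(b)-\langle M(b),a-b\rangle-\tfrac12\langle L_b(a-b),a-b\rangle\big|\le Cd^3.\label{taylorJ}
\end{gather}

\begin{definition}
An \emph{equilibrium} is a function $e\in H^1_0(\Omega)$ with $M(e)=0$. It is \emph{hyperbolic} if $L_e$ has trivial kernel. Its \emph{Morse index} $\operatorname{ind}(e)$ is the number of negative eigenvalues of $L_e$, counted with multiplicity.
\end{definition}

Equilibria belong to $H^2(\Omega)\subset C(\overline\Omega)$. By the Sard--Smale theorem, all of them are hyperbolic for a residual set of $h\in L^2(\Omega)$; see \cite{BV}.

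We shall use Amann's reduction \cite{Am}. Fix $n\geq1$ with $\lambda_{n+1}>\vartheta$. Let $\Pi$ be the orthogonal projection onto the first $n$ Dirichlet eigenfunctions, and identify its range with $\R^n$. If $\Pi a=\Pi b$, then
\begin{equation}\label{convex}
\langle M(a)-M(b),a-b\rangle\ge(1-\vartheta/\lambda_{n+1})\|\nabla(a-b)\|^2.
\end{equation}
So, for each $p\in\R^n$, the functional $J$ has a unique critical point $U(p)$ on the affine space $\{\Pi u=p\}$. Set $\Phi(p):=J(U(p))$.

\begin{lemma}\label{l:red}
The map $U:\R^n\to H^2(\Omega)\cap H^1_0(\Omega)$ is of class $C^1$. If $f\in C^\infty(\R)$, then $\Phi\in C^\infty(\R^n)$. For each $R>0$ there is $C$ such that, whenever $\|\nabla u\|\le R$ and $p=\Pi u$,
\begin{equation}\label{red}
\|\nabla(u-U(p))\|+|\nabla\Phi(p)|\le C\|M(u)\|_{-1},\qquad |J(u)-\Phi(p)|\le C\|M(u)\|_{-1}^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $U(p)$ is characterized by $\Pi U(p)=p$ and $(I-\Pi)M(U(p))=0$. Elliptic regularity places it in $H^2$. Since $H^2\subset C(\overline\Omega)$, the map $M:H^2\cap H^1_0\to L^2$ is $C^1$, and it is $C^\infty$ if $f$ is. The operator $(I-\Pi)L_{U(p)}$ is coercive on the range of $I-\Pi$. Hence it is an isomorphism from $(I-\Pi)(H^2\cap H^1_0)$ onto $(I-\Pi)L^2$. The implicit function theorem gives the smoothness assertions, and $\nabla\Phi(p)=\Pi M(U(p))$.

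We have $\langle M(U(p)),u-U(p)\rangle=0$. Thus \eqref{convex} yields the bound on $u-U(p)$. The other two bounds follow from it by \eqref{taylorM} and \eqref{taylorJ}.
\end{proof}

The map $U$ is bounded in $L^\infty(\Omega)$ on bounded sets. Therefore there is $K=K(R)$ such that
\begin{equation}\label{split}
\big|(|u|-K)_+\big|_6\le C\|M(u)\|_{-1}\qquad\text{if }\|\nabla u\|\le R.
\end{equation}

\begin{lemma}\label{l:sard}
Let $f\in C^\infty(\R)$ and $R,\varepsilon_0>0$. Let $\Sigma(\varepsilon)$ be the set of $y\in\R$ for which some $u$ satisfies
\[
\|\nabla u\|\le R,\qquad\|M(u)\|_{-1}\le\varepsilon,\qquad|y-J(u)|\le\varepsilon.
\]
Then $\Sigma(\varepsilon)$ has outer Lebesgue measure at most $C\varepsilon^{15/16}$ for $0<\varepsilon\le\varepsilon_0$.
\end{lemma}

\begin{proof}
The sets $\Sigma(\varepsilon)$ are uniformly bounded, so we may assume that $\varepsilon$ is small. By \eqref{red}, each $y\in\Sigma(\varepsilon)$ is within $C\varepsilon$ of a value $\Phi(p)$ with $|p|\le C$ and $|\nabla\Phi(p)|\le C\varepsilon$. By Proposition \ref{p:yomdin} with $k=16n$, the set $\Sigma(\varepsilon)$ is covered by $C\varepsilon^{-1/16}$ intervals of length $C\varepsilon$.
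\end{proof}

\section{The wave equation with degenerate damping}\label{s:wave}

\subsection{Weak solutions and the global attractor}

The phase space and the energy are
\begin{gather*}
\cH:=H^1_0(\Omega)\times L^2(\Omega),\qquad\|(u,v)\|_{\cH}^2:=\|\nabla u\|^2+\|v\|^2,\\
E(u,v):=\tfrac12\|v\|^2+J(u).
\end{gather*}
A \emph{weak solution} is a map $\varphi=(u,u_t)\in C([0,\infty);\cH)$ with $u_t\in L^q((0,T)\times\Omega)$ for all $T>0$, which satisfies \eqref{pde} in the sense of distributions. The following facts are known; see \cite{LS,CL} for the first part and \cite{SYZ,SCD} for the second.

\begin{theorem}\label{t:known}
For each $\varphi_0\in\cH$ there is a unique weak solution $\varphi(t)=S(t)\varphi_0$ with $\varphi(0)=\varphi_0$. It satisfies
\begin{equation}\label{energy}
\ddt E(\varphi)=-\langle g(u_t),u_t\rangle.
\end{equation}
The maps $S(t)$ are Lipschitz continuous on bounded sets, uniformly for bounded $t$. Moreover, the semigroup has a compact global attractor $\cA\subset\cH$, which is the union of all bounded solutions defined on $\R$.
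\end{theorem}

From now on, a \emph{trajectory} is a solution $\varphi:\R\to\cA$. Constants never depend on the trajectory. We write $\cN\subset\cA$ for the set of pairs $(e,0)$, where $e$ is an equilibrium.

Two standard facts justify the computations below. First, the energy identity for the linear wave equation holds when the right-hand side is in $L^{q'}_{t,x}+L^1_tL^2_x$ and the velocity is in $L^q_{t,x}$ \cite{LS,St}. Second, time mollification shows that $\langle u_t,w\rangle$ obeys the product rule whenever $w\in L^\infty_{\rm loc}(\R;H^1_0)$ and $w_t\in L^\infty_{\rm loc}(\R;L^2)$. Here we use that $L^{q'}\subset H^{-1}$, so that $u_{tt}\in L^1_{\rm loc}(\R;H^{-1})$.

Let $(u^1,u^1_t)$ and $(u^2,u^2_t)$ be trajectories. Their difference $z=u^1-u^2$ solves
\begin{equation}\label{diff}
z_{tt}+bz_t-\Delta z+Vz=0,
\end{equation}
where $b=\int_0^1g'(u^2_t+sz_t)\dd s$ and $V=\int_0^1f'(u^2+sz)\dd s$. Set
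\[
a:=|u^1_t|+|u^2_t|,\qquad W:=1+|u^1|+|u^2|.
\]
Assumptions \eqref{f} and \eqref{g} imply
\begin{equation}\label{bV}
ca^\alpha\le b\le Ca^\alpha,\qquad V\ge-\vartheta,\qquad|V|_3\le C,\qquad|V_t|\le CWa.
\end{equation}
The counterpart of \eqref{formal} for differences (cf.\ \cite{CL,Kh}) is
\begin{equation}\label{Q}
\ddt Q(z)+2\int_\Omega bz_t^2\dd x=\int_\Omega V_tz^2\dd x,\qquad Q(z):=\|(z,z_t)\|_\cH^2+\int_\Omega Vz^2\dd x.
\end{equation}
It follows from the linear energy identity. The right-hand side is at most $C\|a\|\,\|\nabla z\|^2$ in absolute value.

\subsection{Dissipation integrals}

For $(u,v)\in\cH$ define
\[
X(u,v):=\big(\|v\|^2+\|M(u)\|_{-1}^2\big)^{1/2}.
\]
This function is Lipschitz continuous on $\cA$ and vanishes exactly on $\cN$. Along a trajectory we write
\[
X(t):=X(\varphi(t)),\qquad D(t):=|u_t(t)|_q^q.
\]
If $X(t_0)=0$, then the trajectory is stationary for $t\ge t_0$, and $X=D=0$ there.

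The next lemma adapts the Lyapunov functionals of Haraux and Jendoubi \cite{HJ} and Chergui \cite{Ch}.

\begin{lemma}\label{l:lyap}
Along every trajectory, $X^2$ is locally absolutely continuous and
\begin{equation}\label{X2}
\Big|\ddt X^2+2\langle g(u_t),u_t\rangle\Big|\le CX\|u_t\|.
\end{equation}
There is a continuous function $G$ on $\cA$, with $|G(u,v)-J(u)|\le CX(u,v)^2$, such that for every trajectory and every Borel set $B\subset\R$,
\begin{equation}\label{meas}
\int_B(D+X^q)\dd t\le C\operatorname{meas}\{G(\varphi(t)):t\in B\}.
\end{equation}
In particular,
\begin{equation}\label{dissint}
\int_\R(D+X^q)\dd t\le C,\qquad\lim_{|t|\to\infty}\operatorname{dist}_\cH(\varphi(t),\cN)=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $m:=(-\Delta)^{-1}M(u)=u+(-\Delta)^{-1}(f(u)-h)$, so that $\|\nabla m\|\le X$. Since
\[
\|f'(u)u_t\|_{-1}\le C|f'(u)|_3\|u_t\|\le C\|u_t\|,
\]
we have $\|m_t\|\le C\|u_t\|$. Write
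\[
X^2=\|\varphi\|_\cH^2+2\langle f(u)-h,u\rangle+\|f(u)-h\|_{-1}^2.
\]
Differentiating and using \eqref{energy}, we find
\[
\ddt X^2=-2\langle g(u_t),u_t\rangle+2\langle f'(u)u_t,m\rangle.
\]
This proves \eqref{X2}.

Let $\Psi:=\langle u_t,m\rangle$, so that $|\Psi|\le CX^2$. Because $\|g(u_t)\|_{-1}\le CD^{1/q'}$,
\[
\ddt\Psi=\langle u_t,m_t\rangle-\|M(u)\|_{-1}^2-\langle g(u_t),m\rangle\le-X^2+C\|u_t\|^2+CXD^{1/q'}.
\]
Recall that $X$ is bounded, $\|u_t\|\le X$ and $\|u_t\|\le CD^{1/q}$. On the interval where $X>0$, the last estimate and \eqref{X2} give
\[
\ddt(X^\alpha\Psi)\le-X^q+C\big(X^{q-1}D^{1/q}+XD^{1/q'}+D\big)\le-\tfrac12X^q+CD.
\]
Take $G:=E+\kappa X^\alpha\Psi$ with $\kappa>0$ small. By \eqref{energy} and \eqref{g},
\[
\ddt G\le-c(D+X^q).
\]
The change of variables formula for monotone absolutely continuous functions gives \eqref{meas}. Since $G$ is bounded, the integral bound in \eqref{dissint} follows. Compactness of $\cA$ makes $X(t)$ uniformly continuous. Hence $X(t)\to0$ as $|t|\to\infty$, and compactness gives the last assertion.
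\end{proof}

Suppose for a moment that all equilibria are hyperbolic. By \eqref{taylorM} they are isolated, so $\cN$ is finite. For small $\eta>0$, the set $\{\varphi\in\cA:X(\varphi)\le\eta\}$ is then a union of disjoint compact sets $\cU_e$, one for each equilibrium. By \eqref{taylorM} and \eqref{taylorJ}, on $\cU_e$ we have
\begin{equation}\label{Ue}
cX\le\|\varphi-(e,0)\|_\cH\le CX,\qquad|E-J(e)|+|G-J(e)|\le CX^2,
\end{equation}
with constants independent of $\eta$. From \eqref{meas} and \eqref{dissint} we deduce
\begin{equation}\label{hypmeas}
\int_{\{X\le\delta\}}(D+X^q)\dd t\le C\delta^2\qquad\text{for all }\delta>0.
\end{equation}

The regularity theorem will be proved under any one of the following conditions:
\begin{enumerate}
\item[(H1)] $0<\alpha\le1$;
\item[(H2)] $1<\alpha\le2$ and $f\in C^\infty(\R)$;
\item[(H3)] $1<\alpha<3$ and all equilibria are hyperbolic.
\end{enumerate}

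\begin{lemma}\label{l:cubic}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}, and let $r:=\min\{q,3\}$. Then every trajectory satisfies
\begin{equation}\label{cubic}
\int_\R\big(X^r+|u_t|_r^r\big)\dd t\le C.
\end{equation}
\end{lemma}

\begin{proof}
Under (H1) we have $r=q$, and \eqref{cubic} is \eqref{dissint}.

Assume (H3). Where $X>0$ we have, pointwise in $\Omega$, $|u_t|^3\le X^3+X^{1-\alpha}|u_t|^q$. Hence the integrand in \eqref{cubic} is at most $CX^{1-\alpha}(D+X^q)$. Split the time axis according to the dyadic size of $X$. By \eqref{hypmeas}, the integral is at most $C\sum_{i\ge0}2^{i(\alpha-1)}2^{-2i}$, which is finite.

Assume (H2). Here Lemma \ref{l:sard} alone would not reach $\alpha=2$. We gain a power by averaging the trajectory over long time intervals.

\emph{Step 1. A partition of the time axis.} Let $K_0:=1+\max_\cA X$, and fix any $t_0\in\R$. If $X(t_j)>0$, define $I_j=[t_j,t_{j+1}]$ by the condition
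\[
T_j^3\delta_j=K_0,\qquad\text{where }T_j:=t_{j+1}-t_j,\quad\delta_j:=\max_{I_j}X.
\]
This is possible by continuity, and $T_j\ge1$. If $X(t_j)=0$, we stop. The intervals $I_j$ cover the part of $[t_0,\infty)$ on which $X>0$. Put
\[
d_j:=\int_{I_j}(D+X^q)\dd t.
\]
Integrating \eqref{X2} over $I_j$ gives
\begin{equation}\label{avD}
\int_{I_j}D\dd t\le C\delta_j^2T_j.
\end{equation}
Now take a unit interval $I\subset I_j$ containing a point where $X=\delta_j$. By \eqref{X2}, H\"older's inequality and the bound $d_j\le C$,
\[
\delta_j^2\le C\int_I(D+X^2)\dd t\le Cd_j^{2/q}.
\]
Thus $d_j\ge c\delta_j^q$. Applying H\"older's inequality once more,
\begin{equation}\label{cost}
\int_{I_j}\big(X^3+|u_t|_3^3\big)\dd t\le CT_j^{1-3/q}d_j^{3/q}=Cd_j\Big(\frac{T_j}{d_j}\Big)^{\frac{\alpha-1}{q}}\le Cd_j\delta_j^{-13/12}.
\end{equation}
In the last step we used $(\alpha-1)\big(1+\frac1{3q}\big)\le\frac{13}{12}$.

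\emph{Step 2. The energy on $I_j$ is almost critical.} We drop the index $j$ from $\delta_j$ and $T_j$. Let $\hat u$ be the mean of $u$ over $I_j$. On $I_j$ we have $\|\Pi u_t\|\le\delta$. By \eqref{red} and the local Lipschitz continuity of $U$,
\[
\|\nabla(u(t)-u(s))\|\le C\delta+C\|\Pi u(t)-\Pi u(s)\|\le C\delta T\qquad(s,t\in I_j).
\]
Hence
\begin{equation}\label{osc}
\|\nabla(u(t)-\hat u)\|\le C\delta^{2/3}\qquad(t\in I_j).
\end{equation}
Average the equation $M(u)=-u_{tt}-g(u_t)$ over $I_j$. By \eqref{avD} and Jensen's inequality, the mean of $M(u)$ has $H^{-1}$ norm at most
\[
C\delta/T+C\delta^{2/q'}\le C\delta^{4/3},
\]
because $q'\le3/2$. The mean of $L_{\hat u}(u-\hat u)$ is zero. So \eqref{taylorM} and \eqref{osc} give
\[
\|M(\hat u)\|_{-1}\le C\delta^{4/3}.
\]
By \eqref{taylorJ}, \eqref{osc} and the bound $|G-J|\le CX^2$, it follows that $|G(\varphi(t))-J(\hat u)|\le C\delta^{4/3}$ on $I_j$. In other words,
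\[
G(\varphi(t))\in\Sigma(C\delta_j^{4/3})\qquad\text{for all }t\in I_j,
\]
where $R$ in Lemma \ref{l:sard} is the radius of a ball containing $\cA$.

\emph{Step 3. Summation.} Apply \eqref{meas} to the union of those $I_j$ with $\delta_j\le\delta$. By Step 2 and Lemma \ref{l:sard},
\[
\sum_{j:\,\delta_j\le\delta}d_j\le C\delta^{\frac43\cdot\frac{15}{16}}=C\delta^{5/4}\qquad(0<\delta\le K_0).
\]
Since $5/4>13/12$, a dyadic summation gives $\sum_jd_j\delta_j^{-13/12}\le C$. In view of \eqref{cost}, the integral in \eqref{cubic} over $[t_0,\infty)$ is bounded independently of $t_0$. Letting $t_0\to-\infty$ completes the proof.
\end{proof}

\subsection{Regularity of the global attractor}

We come to the first main result.

\begin{theorem}\label{t:reg}
Assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}. Then every trajectory satisfies
\begin{equation}\label{lip}
\|\varphi(t)-\varphi(s)\|_\cH\le C|t-s|\qquad(s,t\in\R),
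\end{equation}
and $\cA$ is bounded in $W^{2,p}(\Omega)\times H^1_0(\Omega)$, where $p=\min\{2,6/(\alpha+1)\}$. In particular, if $\alpha\le2$, then $\cA$ is bounded in $H^2(\Omega)\times H^1_0(\Omega)$.
\end{theorem}

\begin{proof}
Fix a trajectory and write $v=u_t$. Double integrals are taken over $\R\times\Omega$ unless another set is indicated. For $s>0$ let
\[
\mathcal D_s(t,x):=\big(g(v(t+s,x))-g(v(t,x))\big)\big(v(t+s,x)-v(t,x)\big).
\]
Fix $\tau\in(0,1]$ and define
\[
Z:=\frac1{\tau^2}\sup_{0<s\le\tau}\Big\{\sup_{t\in\R}\|\varphi(t+s)-\varphi(t)\|_\cH^2+\iint\mathcal D_s\Big\}.
\]
This number is finite by \eqref{dissint}. We shall bound it independently of $\tau$.

Let $\sigma\in(0,\tau]$, and use the notation of \eqref{diff} with $u^1=u(\cdot+\sigma)$ and $u^2=u$. The function
\[
y(t):=\frac{u(t+\sigma)-u(t)}{\tau}=\frac1\tau\int_0^\sigma v(t+s)\dd s
\]
solves \eqref{diff}, and $by_t^2=\tau^{-2}\mathcal D_\sigma$. By Minkowski's inequality, \eqref{dissint} and \eqref{cubic},
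\begin{equation}\label{ybounds}
\sup_t\|y\|+\iint\big(|y|^q+|y|^r+a^q+a^r\big)\le C.
\end{equation}
By the definition of $Z$,
\begin{equation}\label{yZ}
\sup_t\|(y,y_t)\|_\cH^2+\iint by_t^2\le Z.
\end{equation}
Moreover,
\begin{equation}\label{yinf}
\lim_{|t|\to\infty}\|(y,y_t)\|_\cH=0.
\end{equation}
Indeed, $\varphi(t)$ approaches $\cN$, and $S(\sigma)$ is Lipschitz on $\cA$ and fixes every point of $\cN$.

\emph{Step 1. The damping acts where $y$ is large.} We claim that
\begin{equation}\label{large}
\iint_{\{|y|>1\}}y_t^2\le CZ.
\end{equation}
Consider a point $(t,x)$ with $|y|>1$. If $a\ge1/2$ there, then $\tau^2y_t^2\le C\mathcal D_\sigma$ by \eqref{bV}. Suppose that $a<1/2$. Then $\tau^2y_t^2\le1/4$. Since $\sigma\le\tau$, the mean of $|v(t+s)|$ over $s\in(0,\sigma)$ exceeds $1$. As $|v(t)|<1/2$, the mean of $|v(t+s)-v(t)|$ exceeds $1/2$. But $\mathcal D_s\ge c|v(t+s)-v(t)|^q$, so Jensen's inequality shows that the mean of $\mathcal D_s$ is at least $c$. In both cases,
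\[
\tau^2y_t^2\le C\Big(\mathcal D_\sigma+\frac1\sigma\int_0^\sigma\mathcal D_s\dd s\Big).
\]
Integration in $(t,x)$ gives \eqref{large}.

\emph{Step 2. A truncated multiplier.} Let $\beta:=(|y|-1)_+\operatorname{sign}y$. Testing the equation for $y$ with $\beta$ yields
\[
\ddt\langle y_t,\beta\rangle+\|\nabla\beta\|^2=\int_{\{|y|>1\}}y_t^2\dd x-\int_\Omega Vy\beta\dd x-\int_\Omega by_t\beta\dd x.
\]
We have $0\le y\beta\le|y|^q$ and $V\ge-\vartheta$. Also,
\[
\iint b\beta^2\le C\iint a^\alpha y^2\le C\iint(a^q+|y|^q)\le C.
\]
Integrate over $\R$, and use \eqref{ybounds}--\eqref{large} and the Cauchy--Schwarz inequality. Together with $\beta^2\le|y|^q$, this gives
\begin{equation}\label{beta}
\sup_t\|\beta\|^2+\int_\R\|\beta\|^2\dd t\le C,\qquad\sup_t\|\nabla\beta\|^2+\int_\R\|\nabla\beta\|^2\dd t\le C(1+Z).
\end{equation}

\emph{Step 3. The cubic term.} Put $\hat y:=\min\{|y|,1\}$, so that $|y|=\hat y+|\beta|$. By \eqref{bV},
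\[
|V_t|y^2\le CWa\hat y^2+CWa\beta^2.
\]
Let $\tilde X(t):=X(t)+X(t+\sigma)$. Then $\|a\|\le\tilde X$. By \eqref{split}, we have $W\le C+w$ with $w\geq0$ and $|w|_6\le C\tilde X$. Since $r\le3$,
\[
a\hat y^2\le a|y|^{r-1}\le a^r+|y|^r,\qquad\hat y^6\le|y|^r.
\]
Therefore
\begin{align*}
\int_\Omega Wa\hat y^2\dd x&\le C\big(|a|_r^r+|y|_r^r\big)+|w|_6\|a\|\,|\hat y|_6^2\\
&\le C\big(|a|_r^r+|y|_r^r\big)+C\tilde X^2|y|_r^{r/3}\\
&\le C\big(|a|_r^r+|y|_r^r+\tilde X^r\big).
\end{align*}
The last line uses Young's inequality and $\tilde X^3\le C\tilde X^r$. By \eqref{cubic} and \eqref{ybounds}, its integral over $\R$ is at most $C$.

For the remaining term, define $\rho$ by $\frac2\rho=\frac56-\frac1q$. As $2<q<5$, we have $2<\rho<6$. Hence $|\beta|_\rho\le C\|\beta\|^\gamma\|\nabla\beta\|^{1-\gamma}$ for some $\gamma\in(0,1)$. By \eqref{beta}, the function $t\mapsto|\beta|_\rho^2$ has norm at most $C(1+Z)^{1-\gamma}$ in $L^1(\R)$ and in $L^\infty(\R)$. The same bound then holds in $L^{q'}(\R)$, and so
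\[
\iint Wa\beta^2\le\int_\R|W|_6|a|_q|\beta|_\rho^2\dd t\le C(1+Z)^{1-\gamma}.
\]
Altogether,
\begin{equation}\label{cubicterm}
\iint|V_t|y^2\le C(1+Z)^{1-\gamma}.
\end{equation}

\emph{Step 4. Conclusion.} Integrate \eqref{Q}, written for $y$, from $-\infty$. By \eqref{yinf}, there is no contribution from the lower limit. Since $Q(y)\ge\|(y,y_t)\|_\cH^2-\vartheta\|y\|^2$, estimate \eqref{cubicterm} gives
\[
\sup_t\|(y,y_t)\|_\cH^2+\iint by_t^2\le C(1+Z)^{1-\gamma}.
\]
Taking the supremum over $\sigma\in(0,\tau]$, we get $Z\le C(1+Z)^{1-\gamma}$. Since $Z$ is finite, $Z\le C$. This proves \eqref{lip}.

It follows that $\|\nabla u_t\|+\|u_{tt}\|\le C$ for almost every $t$. At such times,
\[
-\Delta u=h-f(u)-g(u_t)-u_{tt}
\]
is bounded in $L^p(\Omega)$, because $g(u_t)$ is bounded in $L^{6/(\alpha+1)}(\Omega)$. Elliptic regularity bounds $u$ in $W^{2,p}(\Omega)$. The bounds on $u$ and $u_t$ extend to all $t$ by continuity in $\cH$ and weak lower semicontinuity. Every point of $\cA$ lies on a trajectory, so the theorem is proved.
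\end{proof}

\section{Finite dimensionality}\label{s:dim}

For a precompact set $B\subset\cH$, let $N(B,\delta)$ be the least number of sets of diameter at most $\delta$ that cover $B$. The fractal dimension of $B$ is
\[
\dim_{\rm F}B:=\limsup_{\delta\to0}\frac{\ln N(B,\delta)}{-\ln\delta},
\]
and $\dim_{\rm H}B$ denotes its Hausdorff dimension. Our second main result is the following.

\begin{theorem}\label{t:dim}
Assume that all equilibria are hyperbolic.

{\rm(i)} For every $\alpha\in(0,3)$, we have $\dim_{\rm H}\cA\le\max_e\operatorname{ind}(e)$.

{\rm(ii)} If $0<\alpha\le1$, then $\dim_{\rm F}\cA<\infty$.
\end{theorem}

\begin{remark}
For linear damping, (i) is part of the theory of regular attractors \cite{BV}. There the spectrum of the linearization at a hyperbolic equilibrium stays away from the imaginary axis. In our case all but finitely many eigenvalues lie on that axis.
\end{remark}

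For the rest of the section all equilibria are hyperbolic, so Theorem \ref{t:reg} applies. Recall the sets $\cU_e$ from \eqref{Ue}, which depend on a small number $\eta$. We write $\varepsilon$ for any quantity that tends to $0$ with $\eta$.

Fix an equilibrium $e$. Let $P$ be the orthogonal projection onto the negative spectral subspace of $L_e$. This subspace has dimension $\operatorname{ind}(e)$ and consists of bounded functions, so $P$ is bounded from $L^1(\Omega)$ to $L^2(\Omega)$. Choose $\nu>0$ such that all negative eigenvalues of $L_e$ are at most $-\nu^2$. Hyperbolicity gives
\begin{equation}\label{coer}
\langle L_ez,z\rangle\ge c\|\nabla z\|^2-C\|Pz\|^2.
\end{equation}
On $\cU_e$ we have $\|u_t\|\le\eta$, and $|u_t|_6\le C$ by Theorem \ref{t:reg}. Since $2\alpha<6$, it follows that
\begin{equation}\label{smallb}
\big\||u_t|^\alpha\big\|\le\varepsilon\qquad\text{on }\cU_e.
\end{equation}

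The first lemma concerns trajectories whose energy is not much above $J(e)$.

\begin{lemma}\label{l:exit}
There is $C_*\ge1$ such that the following holds for small $\eta$. Let $\mu\ge0$, and let a trajectory lie in $\cU_e$ on $[s,t]$. Assume that $E(\varphi(s))\le J(e)+\mu^2$ and that $X\ge C_*\mu$ on $[s,t]$. Then $\int_s^tX\le C$.
\end{lemma}

\begin{proof}
Let $p:=P(u-e)$. The energy is nonincreasing. Hence \eqref{taylorJ}, \eqref{Ue} and \eqref{coer} give, for small $\eta$,
\[
\mu^2\ge E-J(e)\ge cX^2-C\|p\|^2\qquad\text{on }[s,t].
\]
If $C_*$ is large enough, this implies $X\le C\|p\|$. Projecting \eqref{pde}, and using \eqref{taylorM} and \eqref{smallb}, we obtain $\|p''+L_ep\|\le\varepsilon X\le\varepsilon\|p\|$. Thus, for small $\eta$,
\[
(\|p\|^2)''\ge2\langle p'',p\rangle\ge\nu^2\|p\|^2.
\]
By the maximum principle,
\[
\|p(\sigma)\|^2\le\|p(s)\|^2e^{-\nu(\sigma-s)}+\|p(t)\|^2e^{-\nu(t-\sigma)}\qquad(s\le\sigma\le t).
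\]
Taking square roots and integrating proves the claim.
\end{proof}

Next we compare two trajectories by means of data at both ends of a time interval, in the manner of Shilnikov \cite{Sh}.

\begin{lemma}\label{l:two}
There is $K_1>0$ such that the following holds for small $\eta$. If two trajectories $\varphi^1,\varphi^2$ lie in $\cU_e$ on $[s,t]$, then
\[
\|\varphi^1(t)-\varphi^2(t)\|_\cH\le Ce^{K_1\int_s^t(X_1+X_2)}\Big(\|\varphi^1(s)-\varphi^2(s)\|_\cH+\|P(u^1-u^2)(t)\|\Big),
\]
where $X_i=X(\varphi^i)$.
\end{lemma}

\begin{proof}
Let $z=u^1-u^2$, $\zeta=(z,z_t)$ and $p=Pz$. For $\sigma\in[s,t]$ put
\[
m(\sigma):=\exp\Big(K_1\int_s^\sigma(X_1+X_2)\Big),\qquad\Lambda:=\max_{[s,t]}\frac{\|\zeta\|_\cH}{m},\qquad A:=\|\zeta(s)\|_\cH+\|p(t)\|.
\]
The constants $C$ in this proof do not depend on $K_1$ or $\eta$. We require $4K_1\eta\le\nu$, so that
\begin{equation}\label{slow}
m(\sigma')\le m(\sigma)e^{\nu|\sigma-\sigma'|/2}\qquad(\sigma,\sigma'\in[s,t]).
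\end{equation}

By \eqref{bV}, \eqref{smallb} and \eqref{Ue}, we have $\|b\|+|V-f'(e)|_3\le\varepsilon$. Hence \eqref{diff} gives
\[
\|p''+L_ep\|\le\varepsilon\|\zeta\|_\cH\le\varepsilon\Lambda m.
\]
For $\omega\ge\nu$, the Dirichlet Green function of $-\partial_\sigma^2+\omega^2$ on $[s,t]$ lies between $0$ and $(2\omega)^{-1}e^{-\omega|\sigma-\sigma'|}$. Solutions of the homogeneous equation are bounded by their values at the endpoints. Apply these facts to each component of $p$ in an eigenbasis, and use \eqref{slow}. The result is
\[
\|p(\sigma)\|\le CA+\varepsilon\Lambda m(\sigma).
\]

On the other hand, \eqref{Q} yields
\[
\frac{\mathrm d}{\mathrm d\sigma}Q(z)\le C(X_1+X_2)\Lambda^2m^2=\frac{C}{2K_1}\Lambda^2(m^2)'.
\]
Thus $Q(z)\le CA^2+CK_1^{-1}\Lambda^2m^2$ on $[s,t]$. For small $\eta$, \eqref{coer} gives $Q(z)\ge c\|\zeta\|_\cH^2-C\|p\|^2$. Combining these bounds and dividing by $m^2\ge1$, we find
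\[
\Lambda^2\le CA^2+C(K_1^{-1}+\varepsilon)\Lambda^2.
\]
Choose first $K_1$ large and then $\eta$ small. Then $\Lambda\le CA$, which implies the lemma.
\end{proof}

We now fix $\eta$ so that both lemmas hold at every equilibrium. Let $\mathcal W_e$ be the set of points $\varphi(0)$, where $\varphi$ is a trajectory that lies in $\cU_e$ on $(-\infty,0]$.

\begin{proof}[Proof of Theorem \ref{t:dim}, (i)]
A trajectory as in the definition of $\mathcal W_e$ tends to $(e,0)$ as $t\to-\infty$, by \eqref{dissint}. Hence its energy is at most $J(e)$. Lemma \ref{l:exit} with $\mu=0$ gives $\int_{-\infty}^0X\le C$. Letting $s\to-\infty$ in Lemma \ref{l:two}, we obtain
\[
\|\varphi^1(0)-\varphi^2(0)\|_\cH\le C\|P(u^1-u^2)(0)\|
\]
for any two such trajectories. So $\mathcal W_e$ is a Lipschitz image of a bounded subset of $\R^{\operatorname{ind}(e)}$, and
\begin{equation}\label{We}
\dim_{\rm H}\mathcal W_e\le\dim_{\rm F}\mathcal W_e\le\operatorname{ind}(e).
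\end{equation}
By \eqref{dissint}, every trajectory lies in a single $\cU_e$ for all sufficiently negative times. Thus
\[
\cA=\bigcup_e\bigcup_{j\in\mathbb N}S(j)\mathcal W_e.
\]
Neither Lipschitz maps nor countable unions increase the Hausdorff dimension.
\end{proof}

Fractal dimension is not stable under countable unions, so (ii) requires estimates that are uniform in time. The restriction $\alpha\le1$ enters through the next lemma.

\begin{lemma}\label{l:log}
If $0<\alpha\le1$, then $\int_s^tX\le C\ln(2+t-s)$ for every trajectory and all $s\le t$.
\end{lemma}

\begin{proof}
Let $L=2+t-s$. The times at which $X\le1/L$ contribute at most $1$. Since $q\le3$, we have $X\le CX^{q-2}$. By \eqref{hypmeas}, each set $\{\delta/2<X\le\delta\}$ therefore contributes at most $C$. The remaining times are covered by $C\ln L$ such sets.
\end{proof}

For $B\subset\cA$, consider the set of points reached from $B$ without leaving $\cU_e$:
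\[
\mathcal T_e(B):=\big\{S(t)\varphi_0:\ \varphi_0\in B,\ t\ge0,\ S(\sigma)\varphi_0\in\cU_e\text{ for all }\sigma\in[0,t]\big\}.
\]

\begin{lemma}\label{l:pass}
If $0<\alpha\le1$ and $\dim_{\rm F}B<\infty$, then $\dim_{\rm F}\mathcal T_e(B)<\infty$.
\end{lemma}

\begin{proof}
Let $\delta\in(0,1/2)$. By \eqref{dissint}, there is a constant $C_2\ge1$ such that every time interval of length $L:=C_2\delta^{-q}$ contains a point where $X\le\delta$. For each point of $\mathcal T_e(B)$, choose a representation $\varphi(t)$ with $\varphi(0)\in B$ and $\varphi([0,t])\subset\cU_e$. We distinguish two kinds of points.

\emph{Short passages: $t\le L$.} Attach to the point the triple $(\varphi(0),t,Pu(t))$. Take two such points, with $t_1\le t_2$. Apply Lemma \ref{l:two} on $[0,t_1]$, and then Lemma \ref{l:log} and \eqref{lip}. For some $K_2$ independent of $\delta$, we get
\begin{multline*}
\|\varphi^1(t_1)-\varphi^2(t_2)\|_\cH\\
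\le CL^{K_2}\Big(\|\varphi^1(0)-\varphi^2(0)\|_\cH+|t_1-t_2|+\|Pu^1(t_1)-Pu^2(t_2)\|\Big).
\end{multline*}
The triples lie in the product of $B$, the interval $[0,L]$, and a bounded subset of the range of $P$. Since $\dim_{\rm F}B<\infty$ and $L=C_2\delta^{-q}$, this product can be divided into at most $C\delta^{-d}$ sets of diameter $\delta L^{-K_2}$, with $d$ independent of $\delta$. The corresponding subsets of $\mathcal T_e(B)$ have diameter at most $C\delta$.

\emph{Long passages: $t>L$.} Choose $s_0\in[t-L,t]$ with $X(s_0)\le\delta$. By \eqref{Ue} and \eqref{energy}, we have $E\le J(e)+\mu^2$ on $[s_0,t]$, where $\mu=C_3\delta$ for some constant $C_3\ge1$. Let $s$ be the last time in $[s_0,t]$ at which $X\le C_*\mu$. Either $s=t$, or $X\ge C_*\mu$ on $[s,t]$. In both cases, \eqref{Ue} and Lemma \ref{l:exit} give
\[
\|\varphi(s)-(e,0)\|_\cH\le C\delta,\qquad\int_s^tX\le C.
\]
Attach to the point the pair $(l,Pu(t))$, where $l:=t-s\in[0,L]$. Take two such points, with $l_1\le l_2$. Apply Lemma \ref{l:two} to $\varphi^1(s_1+\cdot)$ and $\varphi^2(s_2+\cdot)$ on $[0,l_1]$, and then use \eqref{lip}. This yields
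\[
\|\varphi^1(t_1)-\varphi^2(t_2)\|_\cH\le C\Big(\delta+|l_1-l_2|+\|Pu^1(t_1)-Pu^2(t_2)\|\Big).
\]
So the points of this kind are covered by $CL\delta^{-1-\operatorname{ind}(e)}$ sets of diameter at most $C\delta$.

In total, $N(\mathcal T_e(B),C\delta)$ is bounded by a fixed power of $1/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}, (ii)]
For $B\subset\cA$, let
\[
\mathcal F(B):=\{S(t)\varphi_0:\varphi_0\in B,\ 0\le t\le1\}.
\]
By Theorem \ref{t:known} and \eqref{lip}, the map $(t,\varphi_0)\mapsto S(t)\varphi_0$ is Lipschitz on $[0,1]\times\cA$. Hence $\dim_{\rm F}\mathcal F(B)\le\dim_{\rm F}B+1$. Define an increasing sequence of subsets of $\cA$ by
\[
B_0:=\bigcup_e\mathcal W_e,\qquad B_{j+1}:=\mathcal F(B_j)\cup\bigcup_e\mathcal T_e(\mathcal F(B_j)).
\]
By \eqref{We} and Lemma \ref{l:pass}, each $B_j$ has finite fractal dimension. It remains to show that $\cA=B_j$ for some $j$.

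Let $\varphi$ be a trajectory. By \eqref{dissint}, there is a largest $t_0\le0$ such that $X\le\eta$ on $(-\infty,t_0]$. Then $\varphi(t_0)\in B_0$. Given $t_j<0$, put $s_j:=\min\{t_j+1,0\}$. If $X(s_j)>\eta$, let $t_{j+1}:=s_j$. Otherwise let $t_{j+1}$ be the largest $t\in[s_j,0]$ such that $X\le\eta$ on $[s_j,t]$. By induction, $\varphi(t_j)\in B_j$.

Whenever $t_j<0$, the construction gives $X(t_j)\ge\eta$. Since $X$ is Lipschitz in time by \eqref{lip}, we then have
\[
\int_{t_j}^{t_j+1}X^q\dd t\ge c.
\]
The intervals $[t_j,t_j+1]$ with $t_j<0$ do not overlap. By \eqref{dissint}, their number is at most some integer $j_*$ that does not depend on the trajectory. Thus $t_j=0$ for some $j\le j_*$, and $\varphi(0)\in B_{j_*}$. This proves that $\cA=B_{j_*}$.
\end{proof}

\begin{remark}
For $g(s)=|s|s$ and generic $h$, Theorems \ref{t:reg} and \ref{t:dim} show that $\cA$ is a bounded subset of $H^2(\Omega)\times H^1_0(\Omega)$ of finite fractal dimension in $\cH$. By interpolation, its fractal dimension is also finite in $H^{1+\theta}(\Omega)\times H^\theta(\Omega)$ for every $\theta\in(0,1)$.
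\end{remark}

Our arguments leave the following questions unanswered.

\begin{itemize}
\item Is $\dim_{\rm F}\cA$ finite for $\alpha>1$ when the equilibria are hyperbolic? In this range \eqref{hypmeas} bounds $\int_s^tX$ only by a power of $t-s$, so Lemma \ref{l:two} no longer gives a polynomial Lipschitz constant.
\item Is the dimension of $\cA$ finite when some equilibria are not hyperbolic?
\item Does Theorem \ref{t:reg} hold for $2<\alpha<3$ without hyperbolicity, and does it hold for $\alpha\ge3$?
\end{itemize}

\section{Appendix}

The proof of Lemma \ref{l:sard} relies on the following special case of Yomdin's quantitative Sard theorem \cite{Yo}; see also \cite{YC}.

\begin{proposition}\label{p:yomdin}
Let $k\ge2$, and let $\Phi$ be a real function of class $C^k$ on a neighborhood of a closed ball $B\subset\R^n$. There is a constant $C$ such that, for every $\varepsilon\in(0,1]$, the set
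\[
\{\Phi(p):\ p\in B,\ |\nabla\Phi(p)|\le\varepsilon\}
\]
can be covered by at most $C\varepsilon^{-n/k}$ intervals of length $\varepsilon$.
\end{proposition}

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, \emph{Saddle points and multiple solutions of differential equations}, Math. Z. \textbf{169} (1979), 127--166.

\bibitem{BV} A. V. Babin and M. I. Vishik, \emph{Attractors of Evolution Equations}, North-Holland, Amsterdam, 1992.

\bibitem{Ch} L. Chergui, \emph{Convergence of global and bounded solutions of the wave equation with nonlinear dissipation and analytic nonlinearity}, J. Evol. Equ. \textbf{9} (2009), 405--418.

\bibitem{CL} I. Chueshov and I. Lasiecka, \emph{Long-time behavior of second order evolution equations with nonlinear damping}, Mem. Amer. Math. Soc. \textbf{195} (2008), no. 912.

\bibitem{Fe} E. Feireisl, \emph{Global attractors for semilinear damped wave equations with supercritical exponent}, J. Differential Equations \textbf{116} (1995), 431--447.

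\bibitem{GS} C. G. Gal and J. L. Shomberg, \emph{Hyperbolic relaxation of reaction diffusion equations with dynamic boundary conditions}, arXiv preprint, 2013.

\bibitem{HJ} A. Haraux and M. A. Jendoubi, \emph{Convergence of bounded weak solutions of the wave equation with dissipation and analytic nonlinearity}, Calc. Var. Partial Differential Equations \textbf{9} (1999), 95--124.

\bibitem{Kh} A. Kh. Khanmamedov, \emph{Remark on the regularity of the global attractor for the wave equation with nonlinear damping}, Nonlinear Anal. \textbf{72} (2010), 1993--1999.

\bibitem{LLN} I. Lasiecka, Y. Li and V. Narciso, \emph{Global well-posedness and asymptotic behavior of energy-damped subquintic wave equations}, arXiv:2609.29778.

\bibitem{LR} I. Lasiecka and A. A. Ruzmaikina, \emph{Finite dimensionality and regularity of attractors for a 2-D semilinear wave equation with nonlinear dissipation}, J. Math. Anal. Appl. \textbf{270} (2002), 16--50.

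\bibitem{LT} I. Lasiecka and D. Toundykov, \emph{Regularity of higher energies of wave equation with nonlinear localized damping and a nonlinear source}, Nonlinear Anal. \textbf{69} (2008), 898--910.

\bibitem{LS} J.-L. Lions and W. A. Strauss, \emph{Some non-linear evolution equations}, Bull. Soc. Math. France \textbf{93} (1965), 43--96.

\bibitem{LMHZ} C. Liu, F. Meng, X. Han and C. Zhang, \emph{Well-posedness and global attractor for wave equation with nonlinear damping and super-cubic nonlinearity}, arXiv:2308.06208.

\bibitem{LMZ} C. Liu, F. Meng and C. Zhang, \emph{Long-term behavior for wave equation with nonlinear damping and super-cubic nonlinearity}, arXiv:2502.10774.

\bibitem{Na} M. Nakao, \emph{Global attractors for nonlinear wave equations with nonlinear dissipative terms}, J. Differential Equations \textbf{227} (2006), 204--229.

\bibitem{PZ} V. Pata and S. Zelik, \emph{A remark on the damped wave equation}, Commun. Pure Appl. Anal. \textbf{5} (2006).

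\bibitem{Pr} D. Pra\v{z}\'ak, \emph{On finite fractal dimension of the global attractor for the wave equation with nonlinear damping}, J. Dynam. Differential Equations \textbf{14} (2002), 763--776.

\bibitem{Sh} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. \textbf{3} (1967), 353--371.

\bibitem{St} W. A. Strauss, \emph{On continuity of functions with values in various Banach spaces}, Pacific J. Math. \textbf{19} (1966), 543--551.

\bibitem{SCD} C. Sun, D. Cao and J. Duan, \emph{Uniform attractors for nonautonomous wave equations with nonlinear damping}, SIAM J. Appl. Dyn. Syst. \textbf{6} (2007), 293--318.

\bibitem{SYZ} C. Sun, M. Yang and C. Zhong, \emph{Global attractors for the wave equation with nonlinear damping}, J. Differential Equations \textbf{227} (2006), 427--443.

\bibitem{TYXZ} Z. Tang, S. Yan, Y. Xu and C. Zhong, \emph{Finite-dimensionality of attractors for wave equations with degenerate nonlocal damping}, arXiv preprint.

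\bibitem{Yo} Y. Yomdin, \emph{The geometry of critical and near-critical values of differentiable mappings}, Math. Ann. \textbf{264} (1983), 495--515.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, Berlin, 2004.

\end{thebibliography}

\end{document}
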